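\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\SW}{\mathsf{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vals}{\mathbf{v}}

\begin{document}

\title{Pricing Subadditive Multi-Unit Markets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit posted prices for $m$ identical items sold to agents with subadditive valuations. Ezra, Feldman, Roughgarden, and Suksompong proved that when the valuations are known, some uniform price secures $1/3$ of the optimal social welfare under every arrival order. We give a proof of a few lines, using the explicit price $\OPT/(3m)$. The same proof works when the valuations are drawn independently from known distributions. There it raises their guarantee from $1/4$ to $1/3$, which is the best possible constant for a uniform price.
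\end{abstract}

\section{Introduction}

We consider a seller who has $m$ copies of an item and wants them to reach the agents who value them most. She announces one price per copy, and the agents then come one at a time and buy what they like while the supply lasts. How much social welfare can she be sure of?

Ezra, Feldman, Roughgarden, and Suksompong~\cite{EFRS} studied this question for several classes of valuations. Their central result is that one price achieves a constant fraction of the optimum even for subadditive valuations. The fraction is $1/3$ if the seller knows the valuations (their Theorem~6.1), and this is tight. They obtain $1/4$ if she knows only the distributions (their Theorem~8.4).\footnote{All theorem numbers and comparisons refer to the arXiv version of~\cite{EFRS}.} The purpose of this paper is to derive both guarantees from one elementary inequality.

\subsection{The Model}

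We use the model of~\cite{EFRS}. The price is \emph{uniform} (the same for all items) and \emph{static} (never revised). Once it is posted, an adversary orders the agents. Each agent buys a quantity that maximizes her value minus her payment, subject to the remaining supply. The seller has no say in how ties are resolved.

\begin{exmp}
Let $m=3$. Agent~1 has $v_1(1)=v_1(2)=5$ and $v_1(3)=9$, and agent~2 values every nonempty bundle at~$2$. Let the price be~$1$. If agent~1 comes first, she buys everything, which gives the optimal welfare of~$9$. If agent~2 comes first, each agent buys one item and the welfare is~$7$.
\end{exmp}

In the second order an item is left over, although agent~1 on her own would have bought the whole supply. A proof therefore cannot rely on a low price clearing the market. It has to account for the unsold items in some other way.

\subsection{Our Results}

\begin{table}[h]
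\centering
\begin{tabular}{|l|c|c|}
\hline
 & Ezra et al.~\cite{EFRS} & This paper \\ \hline
Full information & $1/3$ (6.1) & $1/3$ (\ref{t:main}) \\ \hline
Full information, two identical agents & $2/3$ (6.5) & $2/3$ (\ref{t:two}) \\ \hline
Incomplete information & $1/4$ (8.4) & $1/3$ (\ref{t:bayes}) \\ \hline
\end{tabular}
\caption{Guarantees of a uniform price for subadditive valuations, with theorem numbers. Every entry in the last column uses the price $\OPT/(3m)$.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} lists what we prove. Our main contribution is the proof of Theorem~\ref{t:main}, which goes as follows. Post the price $p=\OPT/(3m)$, and suppose that $k\ge 1$ items stay unsold. Any bundle can be cut into at most $2m/k$ pieces of size at most $k$, and every agent could have bought any one such piece. By subadditivity, every agent thus gets at least a $k/(2m)$ fraction of the utility that she would get by arriving first. The latter utilities sum to at least $\OPT-pm=2pm$. So the agents' total utility is at least $pk$, which is exactly the revenue lost on the unsold items.

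The only earlier proof that we know is that of~\cite{EFRS}. It constructs the least submodular function above each valuation, finds the $m$th largest marginal value $b$ of these functions, and takes the better of the prices $b+\epsilon$ and $b/2$. The analysis of $b/2$ occupies three lemmas: a case analysis of a single agent's purchase, the monotonicity of demand in the price, and a bound for the whole market. Our proof has one price and uses no auxiliary valuations or marginal values. It never needs to determine how many items an agent buys.

The incomplete-information bound of~\cite{EFRS} has a separate proof, which approximates the valuations by XOS functions, prices those, and symmetrizes the prices. Our bound on an agent's utility is linear in the supply that she faces, so we can simply take expectations (Theorem~\ref{t:bayes}). To our knowledge, the resulting tight constant $1/3$ is new in that setting.

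\subsection{Further Related Work}

The ingredients of our proof have precedents. Bounding revenue and utility separately is the standard approach to threshold prophet inequalities~\cite{SC84,KW12}. Feldman, Gravin, and Lucier~\cite{FGL15} used it to obtain half of the optimal welfare for XOS valuations, and D\"utting et al.~\cite{DFKL17} developed it into a general framework. We use independence in the same way as these works.

Cutting a bundle into small pieces is also a familiar step. De Keijzer et al.~\cite{KMST13} record as known that $v(x)/x\ge v(y)/(x+y)$ for monotone subadditive $v$ and $1\le x<y$. The closest precedents are in~\cite{EFRS} itself. The proof of Lemma~6.2 there applies subadditivity to the utilities of nearly equal pieces. The proof of Theorem~6.5, for two identical agents, already posts the price $\OPT/(3m)$ and cuts the first agent's purchase into pieces that fit in what she leaves behind. What we add is the observation that cutting up every agent's favorite bundle gives a bound that can be summed over arbitrarily many different agents, and that this bound alone proves the theorem.

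For subadditive valuations over distinct items, D\"utting, Kesselheim, and Lucier~\cite{DKL20} obtain an $\Omega(1/\log\log m)$ fraction of the optimum with static item prices. Correa and Cristi~\cite{CC23} obtain a constant fraction with a more general online allocation rule, and Kroll et al.~\cite{KMRS26} recently improved that constant to $1/4$. These results provide neither a uniform price nor the constant $1/3$. The proofs below do not invoke any outside result.

\section{Preliminaries}

There are $m\ge1$ identical items and $n$ agents. All quantities of items are integers. Agent $i$ has a non-decreasing valuation $v_i:\{0,\dots,m\}\to\mathbb{R}_{\ge0}$ with $v_i(0)=0$. Such a valuation is called \emph{symmetric}, as it depends only on the size of the bundle. It is \emph{subadditive} if $v_i(x+y)\le v_i(x)+v_i(y)$ whenever $x+y\le m$.

An allocation is a vector $(x_1,\dots,x_n)$ of non-negative quantities with sum at most $m$, and its \emph{social welfare} is $\sum_i v_i(x_i)$. We write $\OPT(\vals)$, or just $\OPT$, for the largest social welfare under the profile $\vals=(v_1,\dots,v_n)$.

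Given a price $p\ge0$, the utility of agent $i$ when she finds $k$ items available is
\[
U_i(k)=\max_{0\le x\le k}\bigl(v_i(x)-px\bigr)\ \ge\ 0 .
\]
Consider any run of the market. Let $k_i$ be the number of items that agent $i$ finds, and let $k$ be the number never sold, so that $k_i\ge k$ for all $i$. The welfare of the run is the revenue plus the utilities:
\begin{equation}\label{e:sw}
\SW=p(m-k)+\sum_i U_i(k_i).
\end{equation}
Also, if $(x_1^*,\dots,x_n^*)$ is an optimal allocation, then
\begin{equation}\label{e:opt}
\sum_i U_i(m)\ \ge\ \sum_i\bigl(v_i(x_i^*)-px_i^*\bigr)\ \ge\ \OPT(\vals)-pm .
\end{equation}

\section{A property of symmetric functions}

In this section we bound how much utility a subadditive agent loses when the supply shrinks.

\begin{lem}\label{l:cut}
If $v_i$ is subadditive, then $U_i(k)\ge\frac{k}{2m}\,U_i(m)$ for every price $p\ge 0$ and every $0\le k\le m$.
\end{lem}

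\begin{proof}
The claim is trivial for $k=0$, so let $k\ge1$. Any quantity $x\le m$ is a sum of $\lceil x/k\rceil$ quantities $y_j\le k$. By subadditivity,
\begin{equation}\label{e:cut}
v_i(x)-px\ \le\ \sum_j\bigl(v_i(y_j)-py_j\bigr)\ \le\ \lceil x/k\rceil\,U_i(k).
\end{equation}
Since $\lceil x/k\rceil\le m/k+1\le 2m/k$ and $U_i(k)\ge0$, maximizing over $x$ gives the claim.
\end{proof}

\section{Subadditive valuations}

In this section the seller knows the valuations. We first prove the guarantees, and then recall why $1/3$ cannot be improved.

\subsection{Upper bounds}

The following statement is Theorem~6.1 of~\cite{EFRS}, with an explicit price.

\begin{thm}\label{t:main}
In any market with $m$ identical items and subadditive valuations, the uniform static price $p=\OPT/(3m)$ yields social welfare at least $\OPT/3$, for every arrival order and every way of breaking ties.
\end{thm}

\begin{proof}
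By~\eqref{e:opt}, we have $\sum_i U_i(m)\ge 2pm$. By~\eqref{e:sw}, Lemma~\ref{l:cut}, and $k_i\ge k$,
\[
\SW\ \ge\ p(m-k)+\frac{k}{2m}\sum_i U_i(m)\ \ge\ p(m-k)+pk\ =\ \frac{\OPT}{3}.\qedhere
\]
\end{proof}

Inequality~\eqref{e:cut} also shortens the argument of~\cite[Theorem~6.5]{EFRS} for two identical agents.

\begin{thm}\label{t:two}
If the market consists of two agents with the same subadditive valuation, then the price $p=\OPT/(3m)$ yields social welfare at least $2\,\OPT/3$.
\end{thm}

\begin{proof}
We drop the agents' indices. By~\eqref{e:opt}, $U(m)\ge pm$. Suppose that the first agent leaves $r$ items. If $r\ge1$, then applying~\eqref{e:cut} to her purchase gives
\[
pm\ \le\ U(m)\ =\ v(m-r)-p(m-r)\ \le\ \Bigl\lceil\frac{m-r}{r}\Bigr\rceil U(r)\ \le\ \frac mr\,U(r).
\]
Hence $U(r)\ge pr$, and this also holds for $r=0$. Adding the first agent's payment and both utilities, we get $\SW\ge p(m-r)+U(m)+U(r)\ge 2pm$.
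\end{proof}

\subsection{Lower bounds}

For completeness, we reproduce the example of~\cite[Proposition~6.7]{EFRS}. Letting $m$ grow shows that the constant in Theorem~\ref{t:main} is tight.

\begin{prop}[\cite{EFRS}]\label{p:tight}
For every $m\ge2$ there are three subadditive agents for whom no uniform static price guarantees more than a $\frac{m+2}{3m-2}$ fraction of the optimal social welfare.
\end{prop}

\begin{proof}
Let $v_1(x)=m-1+x$ for $1\le x<m$, and let $v_1(m)=3m-2$. This valuation is subadditive, because $v_1(x)+v_1(y)=2m-2+x+y\ge v_1(x+y)$ for positive $x,y$ with $x+y\le m$. Let $v_2(x)=2$ and $v_3(x)=x$ for $x\ge1$. Then $\OPT\ge3m-2$.

If $p\le1$, agent~3 may come first and buy everything, for a welfare of $m$.

If $p>1$, let agent~2 come first. Agent~3 buys nothing, and agent~1 strictly prefers one item to any quantity from $2$ to $m-1$. Nor does agent~1 buy all $m$ items: for $p\le2$ we may let agent~2 take one of them, and for $p>2$ agent~1 strictly prefers one item to $m$ items. The welfare is therefore at most $v_1(1)+2=m+2$.
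\end{proof}

\section{Bayesian setting}

In this section the valuations $v_1,\dots,v_n$ are independent random variables, not necessarily identically distributed. We write $\OPT=\E[\OPT(\vals)]$ and assume that it is finite.

The arrival order may be any fixed order. More generally, an adversary may pick each next agent after seeing the valuations and purchases of those who have already come. An agent's tie-breaking may depend on this history and on her own valuation. Nothing that happens up to the moment when agent $i$ is picked depends on $v_i$, so $k_i$ is independent of $v_i$. The Bayesian analysis of~\cite{EFRS} relies on the same property (see the proof of their Theorem~8.3).

\begin{thm}\label{t:bayes}
In any market with $m$ identical items and independent random subadditive valuations, the uniform static price $p=\OPT/(3m)$ yields expected social welfare at least $\OPT/3$.
\end{thm}

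\begin{proof}
The quantity $U_i(m)\ge0$ is a function of $v_i$ alone, so it is independent of $k_i$. By Lemma~\ref{l:cut} and $k_i\ge k$,
\[
\E[U_i(k_i)]\ \ge\ \frac{\E[k_i]}{2m}\,\E[U_i(m)]\ \ge\ \frac{\E[k]}{2m}\,\E[U_i(m)].
\]
Taking expectations in~\eqref{e:opt} gives $\sum_i\E[U_i(m)]\ge2pm$. Hence, by~\eqref{e:sw},
\[
\E[\SW]\ \ge\ p\bigl(m-\E[k]\bigr)+p\,\E[k]\ =\ \frac{\OPT}{3}.\qedhere
\]
\end{proof}

Known valuations are a special case of this setting, so Proposition~\ref{p:tight} shows that no uniform price has a better constant guarantee.

\section{Discussion}

For subadditive agents and identical items, the worst-case guarantee of a uniform price is $1/3$ with either full or incomplete information. To achieve it, the seller needs to know only the supply and the expected optimal welfare.

The proof also explains the gap between $1/3$ and the earlier Bayesian bound of $1/4$. Both arguments lose a factor of $2$ to subadditivity. Approximating the valuations by XOS functions applies that loss to the whole welfare, which gives a ratio of $2\cdot(1+1)$. Lemma~\ref{l:cut} applies it to the utility and leaves the revenue intact, which gives $1+2$.

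We do not settle the question, raised in~\cite{EFRS}, of whether non-uniform static prices do better for subadditive valuations. By Theorem~\ref{t:bayes} and~\cite[Proposition~6.6]{EFRS}, their best guarantee lies between $1/3$ and $1/2$ under either informational assumption.

\end{document}
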